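\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Tr}{Tr}
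\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}

\title[A short proof of the localization theorem]{A short proof of the localization theorem for weakly integral objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18M20, 18M15, 20F36, 16T25}
\keywords{fusion category, Yang--Baxter operator, localization, weakly integral object, regular object}

\begin{document}

\begin{abstract}
A localization of an object $X$ of a braided fusion category is a Yang--Baxter operator whose braid group representations satisfy the same linear relations as those on the tensor powers of $X$. Galindo recently showed that a nonzero object has a localization whenever $\FPdim(X)^2$ is an integer, and a unitary one if the category is unitary. This is one direction of a conjecture of Rowell and Wang. We give a short proof of his theorem and of its refinement to the full algebras $\End(X^{\otimes n})$, with the same dimension, multiplicities and traces. The proof consists of choosing one isomorphism $X\otimes P\otimes Q\cong P^{\oplus m}$ and applying it $n$ times. The construction makes no use of a braiding, so the refinement holds in every fusion category. It also yields localizations of smaller dimension.
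\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A topological quantum computer applies its gates by braiding anyons \cite{Kit03,RW18}. If the anyons are modeled by an object $X$ of a braided fusion category $\cC$ with braiding $c$, the gates available on $n$ of them are the images of the braids under
\[
\rho^X_n\colon\C B_n\longrightarrow\End_\cC(X^{\otimes n}),\qquad \sigma_i\longmapsto\id_{X^{\otimes(i-1)}}\otimes c_{X,X}\otimes\id_{X^{\otimes(n-i-1)}}.
\]
The spaces $\Hom_\cC(Y,X^{\otimes n})$ on which these gates act come with no factorization into $n$ sites.

In a quantum circuit the sites are given from the start, as the factors of a tensor power of a finite-dimensional space $W\neq0$. An invertible $R\in\End(W\otimes W)$ is a \emph{Yang--Baxter operator} if $R\otimes\id_W$ and $\id_W\otimes R$ satisfy the braid relation. Letting $\sigma_i$ act by $R$ on the factors $i$ and $i+1$ then gives a homomorphism $\rho^R_n\colon\C B_n\to\End(W^{\otimes n})$. The pair $(W,R)$ is a \emph{localization} of $X$ if
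\[
\ker\rho^R_n=\ker\rho^X_n\qquad\text{for all }n\geq2,
\]
and it is a \emph{unitary} localization if moreover $R$ is unitary for an inner product on $W$ \cite{RW12,GHR13}. An object $X$ is \emph{weakly integral} if $\FPdim(X)^2\in\Z$.

\begin{conjecture}[Rowell--Wang {\cite[Conjecture~4.1]{RW12}, \cite[Conjecture~6.3]{RW18}}]\label{conj:RW}
The simple objects of a braided fusion category that have a localization are exactly the weakly integral ones. In a unitary braided fusion category the same holds for unitary localizations.
\end{conjecture}

The necessity of weak integrality is known when every $\rho^X_n$ is surjective \cite[Theorem~4.5]{RW12}, and it is not the subject of this paper. As for sufficiency, localizations were first found for the Ising anyon and other special families \cite{FRW06,RW12,GR26}, and for modules over semisimple quasi-triangular Hopf algebras \cite[Proposition~4.17]{GHR13}. The general case was settled by Galindo \cite{Gal26}.

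\subsection*{The localization theorem}
Our purpose is to give a simpler proof of his result.

\begin{theorem}[Galindo {\cite[Theorem~1.2]{Gal26}}]\label{thm:rw}
Every nonzero weakly integral object of a braided fusion category has a localization. In a unitary braided fusion category it has a unitary localization.
\end{theorem}

\subsection*{The main construction}
Like Galindo, we obtain $R$ as the image of $c_{X,X}$ under a family of representations of the full algebras $\End_\cC(X^{\otimes n})$. For braided $\cC$ and $\cA=\langle X\otimes X^*\rangle$, the next statement is his main theorem \cite[Theorem~1.4]{Gal26}. Here $\langle V\rangle$ is the fusion subcategory generated by $V$.

\begin{theorem}\label{thm:main}
Let $\cC$ be a fusion category, not necessarily braided, and let $X\neq0$ be a weakly integral object. Write $d:=\FPdim(X)$ and $E_n:=\End_\cC(X^{\otimes n})$. Let $\cA$ be an integral fusion subcategory such that
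\begin{equation}\label{eq:stable}
X\otimes V\otimes X^*\in\cA\qquad\text{for all }V\in\cA.
\end{equation}
Such a subcategory always exists, and $\langle X\otimes X^*\rangle$ is one when $\cC$ is braided. Then there exist a vector space $W$ of dimension $m:=d^2\FPdim(\cA)$ and injective unital algebra homomorphisms $\Phi_n\colon E_n\to\End(W^{\otimes n})$, $n\geq1$, such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi_{n+k}(f\otimes g)=\Phi_n(f)\otimes\Phi_k(g)$ whenever $f\in E_n$ and $g\in E_k$.
\item If $Y$ is a simple summand of $X^{\otimes n}$, the multiplicity of the $E_n$-module $\Hom_\cC(Y,X^{\otimes n})$ in $W^{\otimes n}$ is $(m/d)^n\FPdim(Y)$. Moreover,
\[
m^{-n}\tr\Phi_n(f)=d^{-n}\Tr(f)\qquad(f\in E_n),
\]
where $\Tr$ is the canonical spherical trace of $\langle X\rangle$.
\item For unitary $\cC$ one can arrange that $W$ is a Hilbert space and that every $\Phi_n$ preserves adjoints.
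\end{enumerate}
\end{theorem}

The proof is as follows. Let $P$ be the regular object of $\cA$ and put $Q:=X^*\otimes P$. For each simple summand $Y$ of $X\otimes P$, the object $Y\otimes Q$ is a sum of copies of $P$. Fixing one such decomposition for each $Y$ gives an isomorphism $u\colon X\otimes P\otimes Q\to P^{\oplus m}$ that turns the endomorphisms of $X\otimes P$ into matrices of scalars. Applying $u$ repeatedly, from the middle outwards, we get
\[
X^{\otimes n}\otimes P\otimes Q^{\otimes n}\cong P^{\oplus m^n}.
\]
An element $f\in E_n$ acts on the left side without touching the last factor $Q$. It therefore becomes a matrix of scalars on the right side, and this matrix is $\Phi_n(f)$.

Several ideas here are Galindo's: to represent all of $E_n$ compatibly with tensor products, to use $X^*$ to pass to an integral subcategory, and to make successive insertions into a copy of its regular object. His proof has two stages. One builds a product on the spaces $\Hom(P,A\otimes P^{\otimes n})$ from a morphism $P\to P\otimes P$, itself extracted from a natural isomorphism in two variables, and shows that this product is bijective, natural, associative and unitary \cite[Section~3]{Gal26}. The other uses the braiding to sort the factors of $(X\otimes X^*)^{\otimes n}$ in a coherent way \cite[Section~4.2]{Gal26}. We need neither stage. Since $X^*$ is placed inside $Q$, on the far side of $P$, the copies of $X$ are never separated and there is nothing to sort. Since we compose isomorphisms of objects instead of multiplying spaces of morphisms, there is no product whose properties have to be checked.

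The absorption property of the regular object is classical. For finite groups it is Fell's absorption principle, and for tensor categories see \cite{MT08} and \cite[Section~6.1]{EGNO15}. Evans and Jones used it to realize integral fusion categories as symmetries of tensor product spin chains \cite[Theorem~4.2]{EJ25}. Wen, Inamura and Sch\"afer-Nameki extended that construction to weakly integral categories, up to quantum cellular automata \cite{WIS26}. The iteration of $u$ resembles the formula for the endomorphism of a Cuntz algebra attached to a unitary \cite{Cun80}.

The argument needs only one property of the pair $(P,Q)$, and a more economical $Q$ lowers the dimension by a factor of at least $d$.

\begin{corollary}\label{cor:small}
Theorem~\textup{\ref{thm:main}} remains true with $m$ replaced by a positive integer $m_0\leq d\FPdim(\cA)$. In particular, the localizations in Theorem~\textup{\ref{thm:rw}} can be taken of dimension at most $d\FPdim\langle X\otimes X^*\rangle$.
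\end{corollary}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:regular} constructs $u$, and Section~\ref{sec:nested} iterates it and proves Theorems~\ref{thm:rw} and~\ref{thm:main}. Section~\ref{sec:small}, which is not needed for those theorems, proves Corollary~\ref{cor:small}. No result of \cite{Gal26} is used.

\section{Preliminaries}\label{sec:prelim}

All fusion categories are over $\C$, all vector spaces are finite-dimensional, and associativity and unit constraints are suppressed. Our general reference is \cite{EGNO15}.

\subsection{Fusion categories}
Fusion subcategories are full and closed under direct summands. The left dual $V^*$ satisfies $\Hom(V^*\otimes A,B)\cong\Hom(A,V\otimes B)$. We abbreviate $\FPdim(V)$ to $d_V$. This number is positive for $V\neq0$, additive, multiplicative, invariant under duality, and unchanged on passing to a fusion subcategory. It is an eigenvalue of largest modulus of the integer matrix by which $V$ acts on the Grothendieck ring. A fusion category $\cA$ is \emph{integral} if all its objects have integer dimension, and $\FPdim(\cA):=\sum_Yd_Y^2$, where $Y$ runs over its simple objects up to isomorphism.

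We recall the proof of a standard fact \cite[Lemma~3.5.6]{EGNO15}.

\begin{lemma}\label{lem:summand}
If $d_{A\oplus B}\in\Z$, then $d_A\in\Z$.
\end{lemma}

\begin{proof}
The numbers $d_A$ and $d_B$ are algebraic integers. For $\gamma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ we have $|\gamma(d_A)|\leq d_A$ and $|\gamma(d_B)|\leq d_B$, because Galois conjugates are eigenvalues of the same integer matrix. Since $\gamma(d_A)+\gamma(d_B)=d_A+d_B$, this forces $\gamma(d_A)=d_A$. So $d_A$ is rational, and hence an integer.
\end{proof}

\subsection{Multiplicity spaces}
For an object $A$ and a vector space $L$, let $A\odot L$ be the direct sum of copies of $A$ indexed by a basis of $L$. Morphisms between such sums are matrices, so
\begin{equation}\label{eq:matrices}
\Hom(A\odot L,A'\odot L')=\Hom(A,A')\otimes\Hom(L,L').
\end{equation}
We write $a\odot x$ for a pure tensor in this space. Matching summands with the same index gives the identifications
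\[
(A\odot L)\odot L'=A\odot(L\otimes L'),\qquad B\otimes(A\odot L)\otimes C=(B\otimes A\otimes C)\odot L,
\]
and the same rules hold for morphisms. We use them without comment.

By semisimplicity and Schur's lemma, every object $V$ and its endomorphisms $h$ have the form
\begin{equation}\label{eq:schur}
V\cong\bigoplus_YY\odot M_Y,\qquad h=\bigoplus_Y\id_Y\odot h_Y\quad\text{with }h_Y\in\End(M_Y),
\end{equation}
where $Y$ runs over the simple summands of $V$ up to isomorphism and $M_Y=\Hom(Y,V)$. Thus $\End(V)$ is a product of matrix algebras, with simple modules $M_Y$. In particular, it is spanned by idempotents.

\subsection{Traces}\label{subsec:traces}
A fusion category of integer Frobenius--Perron dimension has a unique spherical structure whose dimensions are the numbers $d_V$ \cite[Propositions~9.5.1 and~9.6.5]{EGNO15}. Its trace is the \emph{canonical spherical trace} $\Tr$, and $\Tr(e)=d_{\im e}$ for every idempotent $e$. The trace of a linear map is denoted by $\tr$.

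This applies to $\langle X\rangle$ when $X$ is weakly integral. Indeed, a simple object $Y$ of $\langle X\rangle$ is a summand of a tensor product of copies of $X$ and its duals. So $Y\otimes Y$ is a summand of an object whose dimension is a power of $d_X^2$, and $d_Y^2\in\Z$ by Lemma~\ref{lem:summand}.

\subsection{Unitary fusion categories}\label{subsec:unitary}
A fusion category is \emph{unitary} if it is a $C^*$-category with unitary constraints and $(f\otimes g)^*=f^*\otimes g^*$. Isomorphic objects are then unitarily isomorphic, by polar decomposition. In this setting we take all direct sums orthogonal, and all multiplicity spaces to be Hilbert spaces with orthonormal bases. The identifications above are then unitary, and $(a\odot x)^*=a^*\odot x^*$. Any braiding on a unitary fusion category is unitary \cite[Theorem~3.2]{Gal14}.

\section{The regular object and absorbing pairs}\label{sec:regular}

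In this section and the following ones, $X$ is a nonzero weakly integral object of a fusion category $\cC$, and $d:=d_X$. We isolate the property of $P$ and $Q$ that the construction needs, and we produce the isomorphism $u$.

\begin{definition}\label{def:pair}
A pair $(P,Q)$ of nonzero objects is \emph{absorbing} for $X$ if $Y\otimes Q$ is a direct sum of copies of $P$ for every simple summand $Y$ of $X\otimes P$.
\end{definition}

\begin{lemma}\label{lem:pair}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is an integral fusion subcategory $\cA$ satisfying \eqref{eq:stable}. If $\cC$ is braided, $\langle X\otimes X^*\rangle$ is such a subcategory.
\item For any such $\cA$, let $P:=\bigoplus_ZZ^{\oplus d_Z}$ be its regular object, where $Z$ runs over the simple objects of $\cA$. Then $(P,X^*\otimes P)$ is absorbing for $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
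(a) By Lemma~\ref{lem:summand}, the objects of integer dimension form a fusion subcategory. It satisfies \eqref{eq:stable} because $d^2\in\Z$. It contains $\langle X\otimes X^*\rangle$, which is therefore integral. If $\cC$ is braided, then $X\otimes V\otimes X^*\cong V\otimes X\otimes X^*$, so $\langle X\otimes X^*\rangle$ satisfies \eqref{eq:stable} too.

(b) The definition of $P$ gives $\dim\Hom(U,P)=d_U$ for $U\in\cA$. Hence, for $V\in\cA$ and a simple $Z\in\cA$,
\[
\dim\Hom(Z,V\otimes P)=\dim\Hom(V^*\otimes Z,P)=d_Vd_Z .
\]
That is, $V\otimes P\cong P^{\oplus d_V}$. If $Y$ is a summand of $X\otimes P$, this applies to $V=Y\otimes X^*$, which is a summand of $X\otimes P\otimes X^*\in\cA$.
\end{proof}

\begin{lemma}\label{lem:u}
Let $(P,Q)$ be absorbing for $X$. There are a vector space $W$, an isomorphism
\[
u\colon X\otimes P\otimes Q\longrightarrow P\odot W
\]
and a map $\pi\colon\End(X\otimes P)\to\End(W)$ such that
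\begin{equation}\label{eq:u}
u\,(h\otimes\id_Q)\,u^{-1}=\id_P\odot\pi(h)\qquad\text{for all }h\in\End(X\otimes P).
\end{equation}
If $\cC$ is unitary, $W$ can be taken to be a Hilbert space and $u$ to be unitary.
\end{lemma}

\begin{proof}
Decompose $X\otimes P\cong\bigoplus_YY\odot M_Y$ as in \eqref{eq:schur}, and for each $Y$ choose an isomorphism $v_Y\colon Y\otimes Q\to P\odot L_Y$. Put
\[
W:=\bigoplus_YL_Y\otimes M_Y,\qquad u:=\bigoplus_Yv_Y\odot\id_{M_Y}.
\]
For $h=\bigoplus_Y\id_Y\odot h_Y$, equation \eqref{eq:u} holds with $\pi(h):=\bigoplus_Y\id_{L_Y}\otimes h_Y$. In the unitary case, choose the decomposition and the $v_Y$ unitary.
\end{proof}

\section{Nested strands and the proof of Theorem~\ref{thm:main}}\label{sec:nested}

We now iterate $u$. Fix an absorbing pair $(P,Q)$ for $X$, and fix $W$, $u$ and $\pi$ as in Lemma~\ref{lem:u}, with $u$ unitary if $\cC$ is unitary. To shorten the formulas we write $X^n$, $Q^n$ and $W^n$ for tensor powers.

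\subsection{The homomorphisms \texorpdfstring{$\Phi_n$}{Phi n}}
Define isomorphisms $u_n\colon X^n\otimes P\otimes Q^n\to P\odot W^n$ by
\begin{equation}\label{eq:un}
u_0:=\id_P,\qquad u_n:=(u\odot\id_{W^{n-1}})\,(\id_X\otimes u_{n-1}\otimes\id_Q).
\end{equation}
Thus $u_n$ is a composite of $n$ copies of $u$, applied from the middle outwards (Figure~\ref{fig:nested}). Grouping the first $k$ and the last $n$ of the copies of $u$ in $u_{n+k}$ gives
\begin{equation}\label{eq:group}
u_{n+k}=(u_n\odot\id_{W^k})\,(\id_{X^n}\otimes u_k\otimes\id_{Q^n}).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.9cm,line width=.7pt,font=\small]
\draw (0,0)--(0,3.8);
\foreach \k in {1,2,3}{
  \draw (-\k,0)--(-\k,1.15*\k-.4);
  \draw[dashed] (\k,0)--(\k,1.15*\k-.4);
  \node[below] at (-\k,0) {$X$};
  \node[below] at (\k,0) {$Q$};
  \draw[fill=white] (-\k-.3,1.15*\k-.62) rectangle (\k+.3,1.15*\k-.18);
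  \node at (0,1.15*\k-.4) {$u$};}
\node[below] at (0,0) {$P$};
\node[right] at (0,1.32) {$P\odot W$};
\node[right] at (0,2.47) {$P\odot W^2$};
\node[above] at (0,3.8) {$P\odot W^3$};
\end{tikzpicture}
\caption{The isomorphism $u_3$, with the source at the bottom. Each box produces a new factor $W$, to the left of the earlier ones, and acts as the identity on those.}
\label{fig:nested}
\end{figure}

\begin{theorem}\label{thm:nested}
For every $n\geq1$ and $f\in E_n$ there is a unique $\Phi_n(f)\in\End(W^n)$ such that
\begin{equation}\label{eq:Phi}
u_n\,(f\otimes\id_{P\otimes Q^n})\,u_n^{-1}=\id_P\odot\Phi_n(f).
\end{equation}
The space $W$ has dimension $m:=d\,d_Q$, and the maps $\Phi_n$ are injective unital algebra homomorphisms with the properties \textup{(a)--(c)} of Theorem~\textup{\ref{thm:main}} for this value of $m$.
\end{theorem}

\begin{proof}
\emph{Step 1. Existence.} Put $t:=\id_X\otimes u_{n-1}$, an isomorphism from $X^n\otimes P\otimes Q^{n-1}$ to $(X\otimes P)\odot W^{n-1}$. By \eqref{eq:matrices} we can write
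\[
t\,(f\otimes\id_{P\otimes Q^{n-1}})\,t^{-1}=\sum_jh_j\odot x_j,\qquad h_j\in\End(X\otimes P),\quad x_j\in\End(W^{n-1}).
\]
Since $u_n=(u\odot\id_{W^{n-1}})(t\otimes\id_Q)$, equation \eqref{eq:u} shows that the left side of \eqref{eq:Phi} equals
\[
\sum_j\bigl(u\,(h_j\otimes\id_Q)\,u^{-1}\bigr)\odot x_j=\id_P\odot\sum_j\pi(h_j)\otimes x_j .
\]
So $\Phi_n(f)$ exists. As $P\neq0$, the map $x\mapsto\id_P\odot x$ is an injective unital algebra homomorphism. Hence $\Phi_n(f)$ is unique, and $\Phi_n$ is a unital algebra homomorphism.

\emph{Step 2. Tensor products.} Let $f\in E_n$ and $g\in E_k$. We conjugate
\[
f\otimes g\otimes\id_{P\otimes Q^{n+k}}=f\otimes(g\otimes\id_{P\otimes Q^k})\otimes\id_{Q^n}
\]
by the two factors of \eqref{eq:group} in turn. By \eqref{eq:Phi} for $g$, conjugation by $\id_{X^n}\otimes u_k\otimes\id_{Q^n}$ gives
\[
f\otimes\bigl(\id_P\odot\Phi_k(g)\bigr)\otimes\id_{Q^n}=(f\otimes\id_{P\otimes Q^n})\odot\Phi_k(g).
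\]
By \eqref{eq:Phi} for $f$, conjugation by $u_n\odot\id_{W^k}$ then gives $\id_P\odot\bigl(\Phi_n(f)\otimes\Phi_k(g)\bigr)$. This proves (a).

\emph{Step 3. Multiplicities and traces.} Let $e\in E_n$ be an idempotent. Taking images in \eqref{eq:Phi} gives $(\im e)\otimes P\otimes Q^n\cong P\odot\im\Phi_n(e)$. Comparing dimensions and cancelling $d_P$, we get
\begin{equation}\label{eq:rank}
\rank\Phi_n(e)=d_{\im e}\,d_Q^n=(m/d)^n\,d_{\im e}.
\end{equation}
For $e=\id_X$ this says that $\dim W=m$. If $\im e$ is a simple object $Y$, then $e$ has rank one on $\Hom(Y,X^n)$ and kills the other simple $E_n$-modules. So the multiplicity of $\Hom(Y,X^n)$ in $W^n$ is $\rank\Phi_n(e)=(m/d)^nd_Y$. In particular every simple module of the semisimple algebra $E_n$ occurs in $W^n$, and $\Phi_n$ is injective. Finally, \eqref{eq:rank} says that $\tr\Phi_n$ and $(m/d)^n\Tr$ agree on idempotents, and these span $E_n$. This proves (b).

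\emph{Step 4. Adjoints.} If $u$ is unitary, so is every $u_n$, by \eqref{eq:un}. Taking adjoints in \eqref{eq:Phi} gives $\Phi_n(f^*)=\Phi_n(f)^*$, which is (c).
\end{proof}

\subsection{Proofs of the theorems of the introduction}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The assertions about the existence of $\cA$ are Lemma~\ref{lem:pair}(a). Apply Theorem~\ref{thm:nested} to the pair of Lemma~\ref{lem:pair}(b). Here $d_P=\FPdim(\cA)$ and $Q=X^*\otimes P$, so $m=d\,d_Q=d^2\FPdim(\cA)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:rw}}]
Take the $\Phi_n$ of Theorem~\ref{thm:main} and put $R:=\Phi_2(c_{X,X})$, an invertible operator. By (a), $\Phi_n(\rho^X_n(\sigma_i))$ is $R$ acting on the factors $i$ and $i+1$ of $W^{\otimes n}$. Hence $R$ inherits the braid relation from $\rho^X_3$, and $\rho^R_n=\Phi_n\circ\rho^X_n$. As $\Phi_n$ is injective, $\ker\rho^R_n=\ker\rho^X_n$. If $\cC$ is unitary, then $c_{X,X}$ is unitary (Subsection~\ref{subsec:unitary}), and so is $R$ by (c).
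\end{proof}

\begin{remark}
Galindo also proves that, for a simple weakly integral $X$ in a unitary braided fusion category, his operator has a Turaev enhancement that computes the Reshetikhin--Turaev knot invariant of $X$ \cite[Theorem~1.5]{Gal26}. That deduction uses nothing about the $\Phi_n$ beyond (a)--(c), so it applies to the operator $R$ above as well.
\end{remark}

\section{Localizations of smaller dimension}\label{sec:small}

The object $X^*\otimes P$ is a multiple of a smaller object whenever $d>1$, and the smaller object can take its place.

\begin{proof}[Proof of Corollary~\textup{\ref{cor:small}}]
Let $P$ be the regular object of $\cA$, put $Q:=X^*\otimes P$, and let $Z$ be a simple summand of $Q$. Then $X\otimes Z$ is a summand of $X\otimes X^*\otimes P$, which lies in $\cA$ by \eqref{eq:stable} for $V=\one$. So the multiplicity of $Z$ in $Q$ is
\[
\dim\Hom(X^*\otimes P,Z)=\dim\Hom(P,X\otimes Z)=d\,d_Z .
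\]
Let $q$ be the greatest common divisor of these multiplicities, and write $Q\cong Q_0^{\oplus q}$. Since $Z\otimes Z$ is a summand of $Q\otimes Q$, which has integer dimension, Lemma~\ref{lem:summand} gives $d_Z^2\in\Z$. Hence $q^2=\gcd_Z(d^2d_Z^2)$ is a multiple of $d^2$, and $q\geq d$.

Let $Y$ be a simple summand of $X\otimes P$. By Lemma~\ref{lem:pair}(b), $(Y\otimes Q_0)^{\oplus q}\cong P^{\oplus r}$ for some $r$. The unit occurs in $P$ exactly once, so $q$ divides $r$, and $Y\otimes Q_0\cong P^{\oplus r/q}$. Thus $(P,Q_0)$ is absorbing for $X$. Theorem~\ref{thm:nested} applies to it, with
\[
m_0=d\,d_{Q_0}=d^2\FPdim(\cA)/q\leq d\FPdim(\cA).
\]
The localization is obtained as in the proof of Theorem~\ref{thm:rw}.
\end{proof}

\begin{remark}
For the Ising anyon $X=\sigma$ we have $P=\one\oplus\psi$ and $Q=\sigma\oplus\sigma$. So $q=2$, and the dimension drops from $m=4$ to $m_0=2$, which is that of the localization in \cite{FRW06,RW12}. In \cite[Remark~4.6]{Gal26} this value is reached by a separate argument, which requires a fiber functor on $\cA$.
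\end{remark}

\begin{thebibliography}{EGNO15}

\bibitem[Cun80]{Cun80}
J.~Cuntz, \emph{Automorphisms of certain simple $C^*$-algebras}, in: Quantum fields---algebras, processes, Springer, Vienna, 1980, 187--196.

\bibitem[EGNO15]{EGNO15}
P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., Providence, RI, 2015.

\bibitem[EJ25]{EJ25}
D.~E. Evans and C.~Jones, \emph{An operator algebraic approach to fusion category symmetry on the lattice}, arXiv:2507.05185.

\bibitem[FRW06]{FRW06}
J.~M. Franko, E.~C. Rowell and Z.~Wang, \emph{Extraspecial $2$-groups and images of braid group representations}, J. Knot Theory Ramifications \textbf{15} (2006), 413--427.

\bibitem[Gal14]{Gal14}
C.~Galindo, \emph{On braided and ribbon unitary fusion categories}, Canad. Math. Bull. \textbf{57} (2014), 506--510.

\bibitem[Gal26]{Gal26}
C.~Galindo, \emph{Localization of weakly integral objects in braided fusion categories}, arXiv:2611.27972 (also listed as \emph{A proof of the localization conjecture for braided fusion categories}).

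\bibitem[GHR13]{GHR13}
C.~Galindo, S.-M. Hong and E.~C. Rowell, \emph{Generalized and quasi-localizations of braid group representations}, Int. Math. Res. Not. IMRN (2013), no.~3, 693--731.

\bibitem[GR26]{GR26}
C.~Galindo and E.~C. Rowell, \emph{Unitary Yang--Baxter operators: towards a classification}, arXiv:2608.16865.

\bibitem[Kit03]{Kit03}
A.~Yu. Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Physics \textbf{303} (2003), 2--30.

\bibitem[MT08]{MT08}
M.~M\"uger and L.~Tuset, \emph{Monoids, embedding functors and quantum groups}, Internat. J. Math. \textbf{19} (2008), 93--123.

\bibitem[RW12]{RW12}
E.~C. Rowell and Z.~Wang, \emph{Localization of unitary braid group representations}, Comm. Math. Phys. \textbf{311} (2012), 595--615.

\bibitem[RW18]{RW18}
E.~C. Rowell and Z.~Wang, \emph{Mathematics of topological quantum computing}, Bull. Amer. Math. Soc. \textbf{55} (2018), 183--238.

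\bibitem[WIS26]{WIS26}
R.~Wen, K.~Inamura and S.~Sch\"afer-Nameki, \emph{Non-invertible symmetries on tensor-product Hilbert spaces and quantum cellular automata}, arXiv:2605.15194.

\end{thebibliography}

\end{document}
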